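\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\eps}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Small components and diameters with given degrees]{Small components and diameters of supercritical random graphs with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(\cD)$ be a uniformly random simple graph with degree sequence $\cD$, with $n$ vertices and $m$ edges. Assuming that it has a giant component, Addario-Berry, Reed and Yap bounded its diameter and its second largest component, and showed that only the giant can have two cycles. We extend all three conclusions down to the critical window, with no restriction on the maximum degree. We also find how the worst case for the second largest component depends on the top degrees. The $n^{1/3}$ term in their bound is the first of a sequence of tight bounds $n^{1/(k+2)}$, and it disappears once the maximum degree is $O(m/\log m)$. Our diameter bound has the right order for each supercritical sequence, up to an additive $\log m$.
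\end{abstract}
\maketitle

\section{Introduction}

Let $\cD=(d_1,\dots,d_n)$, with $1\le d_1\le\dots\le d_n=\Delta$, be the degree sequence of a simple graph on $[n]$, and let $G=G(\cD)$ be drawn uniformly from the simple graphs with these degrees. Write $m$ for the number of edges and $M=\sum_{i:d_i\ne2}d_i$, which we assume is positive. The \emph{size} of a component is its number of edges. We write $L_2$ for the second largest size and $\diam(G)$ for the greatest diameter of a component. Limits are taken along a sequence of degree sequences, ``whp'' means with probability $1-o(1)$, and $h$ is an arbitrary function tending to infinity.

Let $i_\cD$ be the least $i$ with $\sum_{u\le i}d_u(d_u-2)>0$, or $n$ if there is none, and set
\[
R=\sum_{u\ge i_\cD}d_u,\qquad \eps=R/M .
\]
Joos, Perarnau, Rautenbach and Reed \cite{JPRR} proved that $G$ has a \emph{giant component}, meaning that whp some component has $\Omega(n)$ vertices, exactly when $M\to\infty$ and $\eps=\Omega(1)$. Under this hypothesis, Addario-Berry, Reed and Yap \cite[Theorem 1.1]{ARY} showed that whp $\diam(G)=O(\frac mM\log M)$, and that each other component has at most one cycle and $O(\frac mM\log M+hn^{1/3})$ vertices. (Their $m^{\ne2}$ is $M/2$.) They showed that one vertex of linear degree can make the $n^{1/3}$ term necessary, and that the term is not needed when $\Delta=o(\sqrt m)$.

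Our first theorem allows $\eps$ to tend to zero, and covers the degrees between these two extremes.

\begin{thm}\label{thm:R}
Suppose that $\eps^3M\to\infty$. Then whp every component except the largest has at most one cycle, and
\[
\diam(G)=O\Big(\frac{m}{\eps M}\log(\eps^3M)\Big).
\]
Fix an integer $k\ge1$ and $\rho\in(0,1)$. If the $k-1$ largest degrees sum to at most $(1-\rho)R$, which is automatic for $k=1$, then whp
\[
L_2=O\Big(\frac{m}{\eps^2M}\log(\eps^3M)+\frac h\eps(\eps^2M)^{1/(k+2)}\Big).
\]
The second term can be omitted if $\Delta=O(\eps m/\log(\eps^2M))$.
\end{thm}

We can say more using parameters which are more sensitive than $R$. Suppose that $\sum_u d_u(d_u-2)>0$. The function
\[
\Psi(s)=\sum_u d_u\big(1-e^{-s(d_u-2)}\big)
\]
is then concave, with $\Psi(0)=0$ and positive slope at $0$. Define
\[
\theta=\max\{s\le1:\Psi(s)\ge0\},\qquad a_u=\min\{1,\theta|d_u-2|\},\qquad Q=\sum_ud_ua_u^2,
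\]
\[
\Lambda=\theta Q,\qquad D=\frac{\theta m}{Q}\log\Lambda+\int_{2\theta}^2\frac{m\,ds}{|\Psi(s)|}.
\]
We call the sequence \emph{supercritical} if $\Lambda\to\infty$. This is implied by $\eps^3M\to\infty$ (Lemma \ref{lem:R}).

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for every supercritical sequence, the following hold whp.
\begin{enumerate}
\item[(a)] Every component except the largest has at most one cycle.
\item[(b)] With $j=\min\{\log\Lambda,\max\{1,c\theta m/\Delta\}\}$,
\[
L_2\le C\frac mQ\log\Lambda+C\frac j\theta(h\Lambda)^{1/(j+2)} .
\]
The second term can be omitted if $Q\le c\theta m$.
\item[(c)] $D/h-\log m\le\diam(G)\le CD$.
\end{enumerate}
\end{thm}

In the setting of \cite{ARY} these results give the following.

\begin{cor}\label{cor:giant}
Suppose that $G$ has a giant component. Then whp
\begin{enumerate}
\item[(i)] $L_2=O(\frac mM\log M)$ if $\Delta=O(m/\log M)$;
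\item[(ii)] $L_2\le O(\frac mM\log M)+M^{o(1)}$ if $\Delta=o(m)$;
\item[(iii)] $L_2=O(\frac mM\log M+hn^{1/(k+2)})$ if $k$ is as in Theorem \ref{thm:R}.
\end{enumerate}
\end{cor}
\begin{proof}
We may take $h\le\log M$. By Lemmas \ref{lem:par} and \ref{lem:R}, $\theta=\Theta(1)$ and $Q=\Theta(M)$. So (i) follows from Theorem \ref{thm:R} and (ii) from Theorem \ref{thm:main}. For a large constant $A$, Theorem \ref{thm:R} gives (iii) when $m\le An$. When $m>An$ we have $m/\Delta>A$ and $\Lambda\le n^2$, so the second term in Theorem \ref{thm:main}(b) is $o(n^{1/(k+2)})$.
\end{proof}

Proposition \ref{prop:tight} shows that the exponent $1/(k+2)$ is optimal for every $k$, and that the condition on $\Delta$ in (i) cannot be relaxed. The first term in our bounds on $L_2$ is attained when all degrees are $1$ or $3$ and $\eps\to0$ \cite[remark after Theorem 1.2]{Rio}. The diameter bound of \cite{ARY} was shown there to be tight within a factor $\log M$. By Theorem \ref{thm:main}(c), it has the right order for every sequence with a giant component and $m/M\to\infty$.

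Our bounds on $L_2$ are worst-case bounds in terms of the stated parameters. They do not determine $L_2$ for each individual sequence. We do not study mixing times.

\subsection{Supercriticality and the configuration model}
The following remarks motivate the parameters and are not used in the proofs. If $\theta<1$, then $e^{-\theta}$ is the extinction probability of the branching process which approximates the configuration model. The largest component should then have about $\theta m$ edges, and $Q/(\theta m)$ measures how subcritical the process becomes when conditioned to die.

For the nonzero degrees of $G(n,(1+x)/n)$, with $x\to0$ and $x^3n\to\infty$, we have $\theta=\Theta(x)$ and $Q=\Theta(x^2n)$. Theorem \ref{thm:main} then gives the correct orders $x^{-2}\log(x^3n)$ for $L_2$ \cite{Luc} and $x^{-1}\log(x^3n)$ for the diameter \cite{DKLP,RW}. When $x^3n$ is bounded, there are two multicyclic components with probability bounded away from zero \cite{JKLP}. So the divergence in our hypotheses cannot be dropped.

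\subsection{Related work}
The threshold for a giant component is due to Molloy and Reed \cite{MR} for well-behaved sequences, and to \cite{JPRR} in general. Near the threshold, Hatami and Molloy \cite{HM} located the critical window under a bound on $\Delta$, and Riordan \cite{Rio} obtained precise results for bounded degrees. Van der Hofstad, Janson and Luczak \cite{HJL}, assuming a bounded second moment, found the asymptotic size of the largest component and showed that $L_2$ is of smaller order. These three works rely on the configuration model being simple with probability $\Omega(1)$. For unrestricted degrees, Addario-Berry and Crudele \cite{AC} proved that the expected diameter is $O(\sqrt n)$ unless almost all degrees are two. The closest work is \cite{ARY}. We use none of its theorems, but we borrow several of its ideas, as indicated below.

\subsection{Our approach}
We write $d(A)=\sum_{u\in A}d_u$ for the \emph{volume} of a vertex set $A$, and $B_i(A)$ for the set of vertices within distance $i$ of $A$.

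\subsubsection{Switching}
High degrees can block most ordinary switchings. To handle them we use an exact inequality, which says that neighbours are chosen with at least a degree bias. The two-vertex resampling in its proof is standard, and underlies the fact that balancing degrees increases the number of realizations (see \cite{Ber}).

\begin{lem}\label{lem:scan}
Consider a uniform simple graph with given degrees, zeros allowed, and at most $m$ edges. Fix $v$, and test the other vertices for adjacency to $v$ in nonincreasing order of degree. If $z$ neighbours remain to be found when $u$ is tested, then the conditional probability that $u\not\sim v$ is at most $(1+zd_u/2m)^{-1}$.
\end{lem}
\begin{proof}
Let $N(A)$ count the graphs in which $v$ has neighbourhood $A$. We claim that if $x\in A$, $u\notin A$ and $d_x\le d_u$, then $d_uN(A)\le d_xN(A-x+u)$. Delete $v$. Fix the graph induced on the remaining vertices other than $x,u$, the status of $xu$, the set of common neighbours of $x$ and $u$, and the set $P$ of vertices adjacent to exactly one of them. Let $q$ be the number of common neighbours, plus one if $x\sim u$. Then $|P|=d_x+d_u-1-2q$, and these data contribute $\binom{|P|}{d_x-1-q}$ to $N(A)$ and $\binom{|P|}{d_x-q}$ to $N(A-x+u)$. When the first number is nonzero, the second is $(d_u-q)/(d_x-q)\ge d_u/d_x$ times as large. This proves the claim.

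Sum over the sets $A\not\ni u$ consistent with the earlier tests, and over their $z$ untested members $x$. This gives $zd_u\sum_{A\not\ni u}N(A)\le2m\sum_{A\ni u}N(A)$.
\end{proof}

For a vertex set $A$, put $\Gamma_A(z)=\sum_{u\in A}\log(1+zd_u/2m)$. This function is increasing, concave and subadditive.

\begin{cor}\label{cor:scan}
In the setting of Lemma \ref{lem:scan}, let $v\notin A$.
\begin{enumerate}
\item[(a)] If $A$ is an initial segment of the testing order, then $v$ has no neighbour in $A$ with probability at most $e^{-\Gamma_A(d_v)}$.
\item[(b)] Suppose that $d_v\ge2z$ and all degrees in $A$ lie in $[d,m/z]$. Let $\mu=zd(A)/4m$. Then $v$ has at least $\min\{z,\mu/2\}$ neighbours of degree at least $d$, except with probability at most $e^{-\mu/8}$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) is immediate. In (b), until $z$ neighbours are found, each $u\in A$ is a neighbour with conditional probability at least $zd_u/4m$. Apply Chernoff's bound.
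\end{proof}

The next example shows that the polynomial decay in (a) does occur. Its case $k=1$, $\Delta=\Theta(m)$ is essentially the example of \cite{ARY}.

\begin{prop}\label{prop:tight}
Let $N=\Delta^2/m\to\infty$, let $k$ be an integer with $1\le k\le\log N$ and $k\Delta\le m/10$, and let $h\to\infty$ slowly. There are sequences with $m$ edges, maximum degree $\Delta$, $M=2m$, $R=k\Delta$, $\theta=\Theta(\eps)$ and $Q=\Theta(R)$ for which whp $L_2=\Omega\big(\frac{k}{h\eps}(\eps^2M)^{1/(k+2)}\big)$.
\end{prop}
\begin{proof}
Put $y=N^{1/(k+2)}\ge e^{1/3}$ and $d=\lfloor my/(h\Delta)\rfloor$. Then $d$ has the claimed order, and $3\le d<\Delta$. Take $k$ vertices of degree $\Delta$, $t=\lfloor m/(10d^2)\rfloor$ vertices of degree $d$, and enough leaves to give $m$ edges. Then $R=k\Delta$. The orders of $\theta$ and $Q$ follow from Lemma \ref{lem:par}(a) and the bounds $k\Delta(1-e^{-s(\Delta-2)})-4sm\le\Psi(s)\le k\Delta-sm$ for $0\le s\le1$.

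A graph $F$ on the non-leaves, with degrees $f_u\le d_u$, is induced with probability proportional to $(2^xx!\prod_u(d_u-f_u)!)^{-1}$, where $x=m-k\Delta-td+e(F)\ge m/2$ is the number of isolated edges. Adding an edge $uv$ multiplies this weight by at most $d_ud_v/m$. So $F$ is stochastically contained in the graph whose edges are independent with odds $d_ud_v/m$. In that graph, whp at most $t/4$ edges join two vertices of degree $d$. At least $t/2$ vertices of degree $d$ meet none of these edges, and each is isolated independently with probability at least $(1+y/h)^{-k}\ge y^{-k}$. Since $ty^{-k}=\Omega(h^2)$, whp one is isolated. It is the center of a star component of $G$ with $d$ edges.
\end{proof}

\subsubsection{Bounding distances via large balls}
We bound the diameter by showing that balls grow and that large balls are close together. The second step uses a switching which can be undone by inspecting a shortest path, as in \cite[Section 4]{ARY}.

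Fix $b_1>0$, $0\le b_0\le b_1/4$ and an integer $l\ge1$. Let $i_0(v)$ and $i_1(v)$ be the least radii at which the ball around $v$ has volume at least $b_0$ and $b_1$ respectively. Call $(v,v')$ \emph{separated} if for both vertices these radii exist and differ by less than $l$, and $\dist(v,v')>i_1(v)+i_1(v')+3$. Let $U$ be the total volume of the components of volume at least $b_0$.

\begin{lem}\label{lem:link}
A given pair is separated with probability at most $64lm/b_1^2$. Moreover, for every $u>0$,
\[
\EE\Big[\mathbf 1_{U\le u}\sum_{(v,v')\text{ separated}}d_vd_{v'}\Big]\le64lmu^2/b_1^2 .
\]
\end{lem}
\begin{proof}
Suppose that $(v,v')$ is separated. At least $b_1/2-b_0\ge b_1/4$ oriented edges $xx'$ have $i:=\dist(v,x)\in[i_0(v),i_1(v)]$ and $\dist(v,x')\ge i$. Choose one, and choose $yy'$ and $i'$ in the same way for $v'$. Replacing $xx',yy'$ by $xy,x'y'$ gives a simple graph $G'$ with a $v$--$v'$ path of length $i+1+i'$.

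In $G$, all four endpoints are at distance at least $i$ from $v$ and at least $i'$ from $v'$, and $y,y'$ are further than $i$ from $v$. So on every shortest $v$--$v'$ path of $G'$, edge number $i+1$ is $xy$ or $x'y'$, with this orientation. The balls of radius at most $i$ around $v$ are unchanged, and hence so is $i_0(v)$. Given $G'$, the switching is therefore determined by the value of $i$, the role of this edge, and the other new oriented edge. There are at most $l\cdot2\cdot2m$ choices, which gives the first bound.

The second follows from the same count, since $U(G')\le U(G)$ and $v,v'$ lie in a component of $G'$ of volume at least $b_0$.
\end{proof}

\subsubsection{Partitioning a sequence of degree sequences}
Set $\gamma=Q/(\theta m)$. We fix a small constant $\delta>0$, and then $\eta>0$ small in terms of $\delta$. Let $d^*=\eta\sqrt m$ and $b^*=\eta^3\theta m$, and let $H$ be the set of \emph{heavy} vertices, those of degree greater than $d^*$. Call $\cD$ \emph{tame} if $\gamma\le\delta$ or $\Delta^2\le\delta\gamma m$. We treat three subsequences separately:
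\begin{enumerate}
\item[(i)] tame sequences;
\item[(ii)] sequences which are not tame and have $d(H)<b^*$;
\item[(iii)] sequences which are not tame and have $d(H)\ge b^*$.
\end{enumerate}
We say that those in (iii) \emph{have a center}. This division, and the reduction of (ii) to (i) by deleting $H$, are modelled on \cite{ARY}, although our definitions differ.

\subsection{Notation and outline}
From now on $\Lambda\to\infty$, and we may assume that $h\le\log\Lambda$. We write $\cC_v$ for the component of $v$, $n_1$ for the number of leaves, and $J$ for the sum of the $\Delta+1$ largest degrees. Put
\[
\psi=Q/m=\gamma\theta,\qquad b=\delta\theta m,\qquad g(s)=|\Psi(s)|/m\quad(s\ge2\theta),
\]
\[
\pi_u=\min\{1,\theta d_u\},\qquad \nu_u=\theta d_ua_u,\qquad w_u=\nu_u+\psi d_u/2 .
\]
Note that $\psi b=\delta\Lambda$. We extend $\nu$ and $w$ additively to sets, and call $w(A)$ the \emph{mass} of $A$. The letters $c,C$ denote positive constants which may change from line to line. They do not depend on $\delta$ in Lemmas \ref{lem:step}, \ref{lem:upper} and \ref{lem:growth}.

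Section \ref{sec:explore} contains the exploration estimates. Sections \ref{sec:nocenter} and \ref{sec:center} treat sequences without and with a center.

\section{Exploring a Component}\label{sec:explore}

\subsection{Estimates for the parameters}

\begin{lem}\label{lem:par}\leavevmode
\begin{enumerate}
\item[(a)] We have $\theta^2M\le Q\le\sum d_ua_u\le5\theta M$, so $\gamma\le10$. Degrees at least three contribute at least half of $Q$. Also $\sum d_u\pi_u\le14\theta m$ and $\sum w_u\pi_u\le10\Lambda$.
\item[(b)] We have $\Psi(\theta/2)\ge Q/32$. If $\theta<1$, then $\psi/4\le g(2\theta)\le4\psi$, and on $[2\theta,2]$ the function $g$ is increasing with $\max\{\gamma s/8,\,s^2M/16m\}\le g(s)\le8s$.
\item[(c)] We have $\Delta\le Q$ and $J\le C\theta^{-2/3}Q$, with $C$ absolute.
\item[(d)] With $\zeta=Q/(\theta M)\in[\theta,5]$, we have $D\le C\gamma^{-1}\log(\zeta^3M)$. If $\gamma=\Omega(1)$, then $\Lambda=\Theta(\theta^2m)$ and $D=\Theta(\log m)$.
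\end{enumerate}
\end{lem}
\begin{proof}
(a) Note that $a_u/2\le|1-e^{-\theta(d_u-2)}|\le2a_u$, and that $a_u\ge\theta$ when $d_u\ne2$. If $\theta<1$, then $\Psi(\theta)=0$ gives $\sum_{d_u\ge3}d_ua_u\le4\theta n_1$. This proves the first chain, which is trivial if $\theta=1$. Next, $\Psi(\theta)\ge0$ gives $\theta n_1\le\sum_{d_u\ge3}d_ua_u$, so $\theta^2n_1\le\sum_{d_u\ge3}d_ua_u^2$. The last two bounds follow from $\pi_u\le2\theta+a_u$ and $\nu_u\pi_u\le3\theta d_ua_u^2$.

(b) We use the identity
\[
2\Psi(x)-\Psi(2x)=\sum_ud_u(1-e^{-x(d_u-2)})^2 .
\]
Taking $x=\theta/2$ and $x=\theta$ gives the first two claims. By concavity $g(s)/s$ is nondecreasing, so $g(s)\ge\gamma s/8$. Taking $x=s/2$, where $\Psi(x)\le0$, gives $g(s)\ge s^2M/16m$. Finally $-\Psi(s)\le n_1(e^s-1)$.

(c) Either $a_n=1$ or $\Delta\le3/\theta=3Q/\Lambda$, so $\Delta\le Q$. Vertices with $a_u=1$ or $d_u\le2$ contribute at most $3Q+2$ to $J$. The cubes of the other degrees sum to at most $9Q/\theta^2$. By H\"older's inequality these contribute at most $(Q+1)^{2/3}(9Q/\theta^2)^{1/3}$.

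(d) Splitting the integral in $D$ at $2\zeta$ and using (b) bounds it by $8\gamma^{-1}(1+\log(\zeta/\theta))$. Now use $\zeta^3M=\Lambda(\zeta/\theta)^2$. For the last claim, $\Lambda=\gamma\theta^2m$ and $D\ge\frac1{10}\log\Lambda+\frac18\log(1/\theta)$.
\end{proof}

The next lemma does not presuppose supercriticality.

\begin{lem}\label{lem:R}
If $\eps^3M\to\infty$, then $\theta\ge\eps/8$, $\Lambda\to\infty$, $Q\le4R$ and $d_{i_\cD}\ge\max\{3,\gamma/(18\theta)\}$.
\end{lem}
\begin{proof}
If $\sum d_u(d_u-2)\le0$, then $R=\Delta\le\sqrt M+2$, contrary to the hypothesis. So $d:=d_{i_\cD}\ge3$. Suppose that $0\le s(d-2)\le1$. Since $1-e^{-x}\ge x-x^2$ for $x\ge-1$, the definition of $i_\cD$ gives
\begin{equation}\label{eq:low}
\sum_{u\le i_\cD}d_u(1-e^{-s(d_u-2)})\ge n_1s(1-s(d-2))-n_1(s+s^2)\ge-2s^2M(d-2).
\end{equation}
Take $s=\eps/8$. If $s(d-2)>1$, then $\Psi(s)\ge R/2-2sM>0$. Otherwise $d\le R/2$, and \eqref{eq:low} gives $\Psi(s)\ge s(d-2)(R/4-2sM)=0$. Thus $\theta\ge\eps/8$ and $\Lambda\ge\theta^3M\to\infty$.

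Applying $1-e^{-x}\le x-\min\{1,x^2\}/3$ to the terms $u<i_\cD$ gives $0\le\Psi(\theta)\le R-(Q-R)/3$, so $Q\le4R$. For the last claim we may assume that $\theta d<1$. Then $\Psi(\theta)=0$, and \eqref{eq:low} gives $\sum_{u>i_\cD}d_ua_u\le4\theta^2Md$. Hence $Q\le4\theta^2Md+\theta d\cdot5\theta M\le18\theta^2md$.
\end{proof}

\subsection{One step of the exploration}
We use the usual exploration process \cite{MR,JPRR}. Give each vertex $u$ a set of $d_u$ labelled halfedges, and generate $G$ from a pairing chosen uniformly among those which yield a simple graph. Start with a set $S_0$ of discovered vertices. A halfedge at a discovered vertex is \emph{open} until its partner is revealed. Each step selects an open halfedge, whose vertex we call \emph{active}, and reveals its partner. Either this discovers a new vertex $u$, or the partner was open, in which case we have a \emph{back step}.

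After $t$ steps, let $\cF_t$ be the history, $S_t$ the discovered set and $X_t$ the number of open halfedges. A step changes $X_t$ by $d_u-2$ or by $-2$, so
\begin{equation}\label{eq:X}
d(S_t)=2t+X_t,\qquad X_t\le2|S_0|+\nu(S_t)/\theta^2 .
\end{equation}
Put $W_t=\psi t+\nu(S_t)$, and let $T$ be the first time at which $X_t=0$ or $d(S_t)\ge b$.

Unless stated otherwise we explore breadth first, finishing one active vertex before starting the next. Let $t_i$ be the time at which $B_{i-1}(S_0)$ is finished, with $t_0=0$. Then $S_{t_i}=B_i(S_0)$. The \emph{width} of level $i$ is $Z_i=X_{t_i}$, and $Z_i/2\le t_{i+1}-t_i\le Z_i$.

\begin{lem}\label{lem:step}
Suppose that $\theta\le\delta$ or $\cD$ is tame. Condition on $\cF_t$, where $d(S_t)\le m/8$ and $v$ is active, and let $p_u$ be the probability that the next step discovers $u$. Any two given unrevealed halfedges are partners with probability at most $1/m$. In particular $p_u\le d_u/m$, and a back step has probability at most $X_t/m$. If $|f_u|\le a_u$ and $(d_u-2)f_u\ge0$ for all $u$, then
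\[
-C\kappa\psi-\sigma_v\le\sum_{u\notin S_t}\Big(p_u-\frac{d_u}{2m}\Big)f_u\le C\kappa\psi ,
\]
where $\kappa=\delta^{1/3}+d(S_t)/(\theta m)$ and
\begin{equation}\label{eq:sigma}
\sigma_v:=\frac1m\sum_{d_u\ge3}d_ua_u\min\Big\{1,\frac{d_ud_v}m\Big\}\le\frac{3d_v}{\theta m}\psi+\psi\min\{1,\psi d_v\}.
\end{equation}
\end{lem}
\begin{proof}
We have $J\le\min\{C\theta^{1/3}\gamma m,2\Delta^2\}\le m/4$. Condition on any $t'\le m/4$ pairs. A further pair $\alpha\beta$ can be switched with an unrevealed ordered pair $\alpha'\beta'$, giving $\alpha\alpha'$ and $\beta\beta'$, provided $\alpha'$ lies outside the closed neighbourhood of the vertex of $\alpha$, and likewise for $\beta'$ and $\beta$. The result determines the switching. So
\begin{equation}\label{eq:pair}
\PP(\alpha\beta\text{ is a pair})\le(2m-2t'-2J)^{-1}\le1/m .
\end{equation}

Now let $\alpha$ be the selected halfedge and $\beta$ a halfedge at $u\notin S_t$. If $u\not\sim v$, let their partners lie at $x$ and $y$. If $x,y$ are distinct and nonadjacent, we can switch to create the pair $\alpha\beta$, and each outcome arises in at most $2m$ ways. We bound the probability of failure by repeated use of \eqref{eq:pair}.

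First, $\PP(u\sim v)\le\min\{1,d_ud_v/m\}$ and $\PP(x\in S_t)\le X_t/m$. Outside these events, an edge $xy$ would be a third unrevealed pair. So the remaining probability of failure is at most $2\Delta^2/m$. It is also at most
\[
\frac{2Q}m+\frac{V}{m^2}+\frac{V^2}{m^3}\le\frac{CQ}m,\qquad\text{where } V=\sum_{d_z\le3/\theta}d_z^2\le\frac3\theta\sum_zd_z\pi_z\le42m .
\]
Here the three terms cover a degree above $3/\theta$ at $x$ or $y$, the event $x=y$, and the event $x\sim y$. Thus, with $e=C(J+d(S_t)+\min\{Q,\Delta^2\})/m$,
\[
1-e-\min\{1,d_ud_v/m\}\le 2mp_u/d_u\le1+e .
\]
For a leaf $u$ we have $d_ud_v/m\le e$. By Lemma \ref{lem:par}(a), it remains to check that $e\theta M/m\le C\kappa\psi$.

The term $d(S_t)$ is handled by $\theta^2M\le Q$. If $\Delta^2\le\delta\gamma m$, the other two terms contribute at most $C\delta\psi$. Otherwise $\theta M/m\le\min\{2\theta,\gamma\}\le2\delta$, and by Lemma \ref{lem:par}(c) they contribute at most $C\theta^{1/3}(M/m)\psi\le C\delta^{1/3}\psi$. Finally, \eqref{eq:sigma} follows from $d_u\le3a_u/\theta$ when $a_u<1$, and $d_u\le Q$ when $a_u=1$.
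\end{proof}

\subsection{Survival and long shortest paths}

\begin{lem}\label{lem:upper}
Suppose that $\theta\le\delta$, $|S_0|=1$ and $t<T$. Let $\xi$ be the number of halfedges opened in the next step. For any selection rule and $2\theta\le s\le1/4$,
\[
\EE[e^{-s(\xi-1)}\mid\cF_t]\ge1+g(s)/4\ge e^{g(s)/8}.
\]
\end{lem}
\begin{proof}
Let $\phi_u=1-e^{-s(d_u-2)}$, so that $|\phi_u|\le2sa_u/\theta$. The expectation is at least $1-\sum_{u\notin S_t}p_u\phi_u$. We have $d_u\phi_u\ge(e^s-1)(d_u-2)$: this is immediate for $d_u\le3$, and otherwise follows from $1-e^{-2s}\ge e^s-1$. Since $S_t$ is connected, $\sum_{u\in S_t}(d_u-2)\ge-2$. So Lemma \ref{lem:step} gives
\[
\sum_{u\notin S_t}p_u\phi_u\le\frac{\Psi(s)+4s}{2m}+C\delta^{1/3}\gamma s\le-g(s)/4,
\]
where we used $g(s)\ge\gamma s/8$ and $1/m\le\gamma/\Lambda$.
\end{proof}

\begin{lem}\label{lem:surv}
Explore from a vertex $v$. For each stopping time $\tau\le T$ we have $\EE\min\{1,\theta X_\tau+W_\tau\}\le C\pi_v$. Consequently $\PP(d(\cC_v)\ge1/\psi)\le C\pi_v$.
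\end{lem}
\begin{proof}
This is trivial if $\theta>\delta$. Otherwise apply Lemma \ref{lem:upper} with $s=2\theta$. Inserting a factor $e^{-c\nu_u}$ when $u$ is discovered lowers the expectation by at most $c\sum_u(d_u/m)\nu_ue^{-2\theta(d_u-2)}\le Cc\psi$. For small $c$ the expectation remains at least $e^{c\psi}$. As $X_{t+1}-X_t\le\xi-1$, the process $1-\exp(-2\theta X_t-cW_t)$, stopped at $T$, is a supermartingale. It starts below $3\pi_v$, which proves the first claim. For the second, stop when $d(S_t)\ge1/\psi$. At that time $\psi t\ge1/4$ or $\theta X_t\ge1/20$.
\end{proof}

Let $r=\lceil C_2D\rceil$, where $C_2$ is a large constant chosen last. Call level $i$ \emph{wide} if $Z_i\ge\delta/\theta$.

\begin{lem}\label{lem:wide}
Whp every shortest path of length $10r$ has an edge $e$ such that either $d(B_{4r}(e))\ge b$, or at least $r$ of the levels $1,\dots,4r$ around $e$ are wide.
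\end{lem}
\begin{proof}
If $\theta>\delta$, every level of positive width is wide. So let $\theta\le\delta$. Condition on two given halfedges, at $x$ and $y$, forming an edge $e$, and regard this as the first step of an exploration from $x$. Continue breadth first with $x$ and $y$ both at level $0$. Write $Z_i=Z_i^x+Z_i^y$, according to the root from which a halfedge descends. For this proof, reset these widths to zero once $d(B_i(e))\ge b$.

Let $2\theta\le s\le1/4$ and $s'=s-g(s)/8$. While exploring level $i$, give weight $s'$ to open halfedges at level $i$ and weight $s$ to those at level $i+1$. A step removes a weight $s'$ and adds $s\xi$ on the same side, and may remove one further weight. Since $\EE e^{-s\xi}\ge e^{-s'}$ by Lemma \ref{lem:upper}, optional stopping gives
\begin{align}
\EE[1-e^{-sZ_{i+1}}\mid\cF_{t_i}]&\le1-e^{-s'Z_i},\label{eq:gen}\\
\EE[(1-e^{-sZ^x_{i+1}})(1-e^{-sZ^y_{i+1}})\mid\cF_{t_i}]&\le(1-e^{-s'Z^x_i})(1-e^{-s'Z^y_i}).\notag
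\end{align}
Iterate $s\mapsto\max\{2\theta,s'\}$ from $1/4$. Each full step consumes at least $1/8$ of $\int ds/g(s)$, so we reach $2\theta$ within $1+8D\le r$ steps. Hence
\[
\PP(Z_r^xZ_r^y>0)\le C\pi_x\pi_y,\qquad \PP(Z_{4r}>0\mid\cF_{t_{3r}})\le C(1-e^{-2\theta Z_{3r}}).
\]
For $s=2\theta$ we have $s'\le(1-\gamma/64)s$. So by \eqref{eq:gen}, $1-e^{-2\theta Z_i}$ is a supermartingale, which contracts in expectation by $e^{-c\gamma}$ at each level that is not wide.

Call $e$ \emph{thin} if $Z_r^xZ_r^yZ_{4r}>0$ and at least $r$ of the levels $r,\dots,3r-1$ are not wide. This has probability at most $C\pi_x\pi_ye^{-c\gamma r}$. The expected number of thin edges is therefore at most
\[
\frac Cm\Big(\sum_xd_x\pi_x\Big)^2e^{-c\gamma r}\le C\gamma^{-1}\Lambda^{1-cC_2}=o(r).
\]
So whp each shortest path of length $10r$ has an edge $e$ which is not thin and has more than $4r$ edges of the path on each side. If $d(B_{4r}(e))<b$, the path shows that $Z_i^x,Z_i^y>0$ for all $i\le4r$. At least $r$ levels must then be wide.
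\end{proof}

\section{Degree Sequences without a Center}\label{sec:nocenter}

In this section we prove the following, and then the lower bound on the diameter.

\begin{prop}\label{prop:nocenter}
If $\cD$ has no center, then whp $\diam(G)\le CD$, one component has $\Omega(\theta m)$ edges, and every other component has at most one cycle and at most $C\psi^{-1}\log\Lambda$ edges.
\end{prop}

We assume that $\cD$ is tame until Section \ref{sec:delete}.

\subsection{Growth of the exploration}
Discovering a vertex of high degree lowers the future drift of $X_t$ in two ways. It cannot be discovered again, and its halfedges must all go to different vertices. We pay for both effects at the moment of discovery, by setting aside a multiple of $\nu_u$.

\begin{lem}\label{lem:growth}
There is an absolute constant $c_1\in(0,1/256]$ such that, for any selection rule and any $S_0$ with $\theta|S_0|\le\sqrt\Lambda$, there is an adapted process $Y_t$ with
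\[
\tfrac\theta2X_t-2c_1W_t\le Y_t\le\tfrac\theta2X_t-c_1W_t\qquad(t\le T)
\]
for which $e^{-Y_{t\wedge T}}$ is a supermartingale.
\end{lem}
\begin{proof}
Let $f_u=1-\exp(-\theta(d_u-2)/2+2c_1\nu_u)$. Since $\nu_u\le3\theta|d_u-2|a_u$, the number $f_u$ has the sign of $d_u-2$, satisfies $|f_u|\le2a_u$, and is within $Cc_1a_u^2$ of $1-e^{-\theta(d_u-2)/2}$. By Lemma \ref{lem:par}(b), we can fix $c_1$ so that $\sum d_uf_u\ge Q/64$.

Let $t<T$ and let $v$ be active. We claim that $\sigma_v\le10\delta\psi+\delta\theta a_v$. If $\Delta^2\le\delta\gamma m$, this follows from the definition of $\sigma_v$. If $\gamma\le\delta$, it follows from \eqref{eq:sigma}, as $d_v<b$ and $\min\{1,\psi d_v\}\le2\psi+a_v$. Lemma \ref{lem:step} and \eqref{eq:X} now give
\begin{align*}
\EE\big[e^{-\frac\theta2(X_{t+1}-X_t)+2c_1\nu(S_{t+1}\setminus S_t)}\mid\cF_t\big]
&\le1-\frac\psi{128}+\frac{\nu(S_t)}{\theta m}+C\delta^{1/3}\psi+2\sigma_v+\frac{2\theta X_t}m\\
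&\le\exp(-c_1\psi+e_t),
\end{align*}
where $e_t=3\nu(S_t)/(\theta m)+2\delta\theta a_v$. We have $T\le b$, and each $v$ is active at most $d_v$ times. So $E_t:=\sum_{t'<t}e_{t'}\le5\delta\nu(S_t)\le c_1\nu(S_t)$ for $t\le T$. Take $Y_t=\frac\theta2X_t-2c_1\nu(S_t)-c_1\psi t+E_t$.
\end{proof}

Let $K=(4/c_1)\log\Lambda$ and $b_0=2K/\psi$. A component is \emph{small} if its mass is less than $K$, in which case its volume is less than $b_0$. It is \emph{large} if its volume is at least $b$. A vertex $v$ is \emph{good} if the exploration from $v$ satisfies $\theta X_t>c_1W_t$ for all $t\le T$ with $W_t\ge K$, and \emph{bad} otherwise.

\begin{lem}\label{lem:good}
Whp the bad vertices have total mass less than $1$, and every component is small or large.
\end{lem}
\begin{proof}
Let $\tau$ be the first time with $W_\tau\ge1$. By Lemma \ref{lem:surv}, $\PP(\tau\le T)\le C\pi_v$. A vertex discovered at time $\tau$ has degree at most $X_\tau+1$, so $W_\tau\le C+\theta X_\tau$ and $Y_\tau\ge-C$. If $v$ is bad, then $Y_t\le-c_1K/2$ for some $t\in[\tau,T]$. By the maximal inequality, $v$ is bad with probability at most $C\pi_v\Lambda^{-2}$. The expected bad mass is therefore $O(1/\Lambda)$.

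So whp each component which is not small has a good vertex. The exploration from that vertex cannot have $X_T=0$, since $W_T$ would then be the mass of the component. Hence the component is large.
\end{proof}

\begin{lem}\label{lem:set}
If $A$ is a fixed set with $d(A)\ge\Lambda^{1/5}/\theta$, then the probability that all components meeting $A$ are small is at most $\exp(-\Lambda^{1/5}/4)$.
\end{lem}
\begin{proof}
A vertex of degree at least $\Lambda^{1/5}/\theta$ has mass greater than $K$. So, passing to a subset, we may assume that $d(A)\le2\Lambda^{1/5}/\theta$. Explore from $S_0=A$, completing one component before starting the next. We have $Y_0\ge\theta X_0/4$. Thus, except with the stated probability, $Y_t>0$ for all $t\le T$. Then $X_T>0$, so $d(S_T)\ge b$.

Let $t<T$ be the last time at which a component is started. Then $X_t\le X_0$, so $c_1\psi t<\theta X_0/2$. If this component were small, we would have $d(S_T)\le2t+X_0+b_0=O(\Lambda^{1/5}/\psi)<b$, a contradiction.
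\end{proof}

Taking $A=[n]$ shows that whp there is a large component.

\subsection{Distances and cycles}
The next two lemmas complete the proof of Proposition \ref{prop:nocenter} for tame sequences.

\begin{lem}
Whp there is only one large component, and $\diam(G)\le100r$.
\end{lem}
\begin{proof}
We use the notation of Lemma \ref{lem:link}, with $b_0$ as above and $b_1=b$. Assume the conclusions of Lemmas \ref{lem:wide} and \ref{lem:good}. Assume also that $U\le\theta m\log\Lambda$, which holds whp by Lemma \ref{lem:surv}. Any $r$ wide levels have volume at least $r\delta/\theta\ge b_0$. So small components have diameter less than $10r$, and each vertex $v$ of a large component has $i_0(v)\le14r$.

Suppose that $v$ is also good. For $i_0(v)<i<i_1(v)$ we have $K/\psi\le t_i<T\le b$, so $Z_i>c_1\gamma t_i$ and $t_{i+1}\ge(1+c_1\gamma/2)t_i$. Hence $i_1(v)-i_0(v)<l$, for some $l=O(\gamma^{-1}\log\Lambda)$ with $l\le r$. Every set of volume at least $b_0$ contains a good vertex. So $d(B_{29r}(x))\ge b$ for every $x$ in a large component.

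Suppose that two such vertices $x,x'$ are at distance more than $100r$, possibly infinite. Each of their balls of radius $29r$ contains good vertices of total volume at least $b/2$, and any pair of these, one from each ball, is separated. By Lemma \ref{lem:link} and Markov's inequality, this happens with probability at most $Clm(\theta m\log\Lambda)^2/b^4=O(\log^3\Lambda/\Lambda)$.
\end{proof}

\begin{lem}
Whp no small component has two cycles.
\end{lem}
\begin{proof}
Explore from $v$, and call $t$ \emph{early} if $t\le T$ and $W_t<K$. If $\cC_v$ is small, then all times up to its completion are early. By Jensen's inequality, $e^{-pY_{t\wedge T}}$ is a supermartingale for $0<p\le1/K$. So if $t$ is early and $\tau\ge t$ is a stopping time, then
\begin{equation}\label{eq:early}
\EE[e^{-p\theta X_\tau/2};\ \tau\text{ early}\mid\cF_t]\le Ce^{-p\theta X_t/2}.
\end{equation}

Fix $t<t'$, and consider the event that $\cC_v$ is small and steps $t+1$ and $t'+1$ are back steps. By Lemma \ref{lem:step} and \eqref{eq:early} with $\tau=T$ and $p=1/K$, its probability given $\cF_{t'}$ is at most
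\[
C\frac{X_{t'}}me^{-\theta X_{t'}/2K}\le\frac{CK}{\theta m}e^{-\theta X_{t'}/4K}.
\]
Using \eqref{eq:early} again, with $\tau=t'$ and $p=1/2K$, its probability given $\cF_t$ is at most
\[
\frac{CK}{\theta m}\cdot\frac{X_t}me^{-\theta X_t/4K}\le\frac{CK^2}{\theta^2m^2}\min\{1,\theta X_t\}.
\]
By Lemma \ref{lem:surv}, the event has probability at most $CK^2\pi_v/(\theta m)^2$.

A component with two cycles has two back steps. Sum over $t<t'<s$, and over $v$ with weight $d_v/s$. The expected number of small components with two cycles and size in $(s/2,s]$ is then at most $CK^2s/(\theta m)$. The sum over powers of two $s\le b_0$ is $O(K^3/\Lambda)$.
\end{proof}

\subsection{Removing a few heavy vertices}\label{sec:delete}

\begin{proof}[Proof of Proposition \ref{prop:nocenter}]
It remains to treat the case $\gamma>\delta$ and $d(H)<b^*$. Condition on the edges meeting $H$, and let $G'$ be $G-H$ without its isolated vertices. It is uniform given its degrees $d'_u$. Setting $d'_u=0$ outside $G'$, we have $\sum|d_u-d_u'|\le2b^*$. Primes will denote parameters of $G'$.

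For $0\le s\le1$, the functions $d(1-e^{-s(d-2)})$ and $d\min\{1,s|d-2|\}^2$ are uniformly Lipschitz in $d\ge0$. Since $b^*\le\eta^3Q/\delta$, Lemma \ref{lem:par}(b) gives $\theta/2\le\theta'\le2\theta$, and then $Q/8\le Q'\le8Q$. Hence $\gamma'm'\ge\delta m/16$, while $\Delta'^2\le\eta^2m$. So $G'$ is supercritical and tame, the proposition holds for it, and $D'=\Theta(\log m)=\Theta(D)$.

It now suffices to show that whp every heavy vertex has a neighbour in the largest component of $G'$. Then $\diam(G)\le3\diam(G')+4$, and every component of $G$ except the largest is a component of $G'$. Note that $|H|\le b^*/d^*$, which is $O(\sqrt\Lambda)$ and at most $d^*/2$.

By Lemma \ref{lem:par}(a), the vertices with $d_u\ge3$ and $a_u>\delta/40$ have volume at least $Q/4$. Fix $v\in H$, and this time expose and delete only $H-v$. Of the vertices just described, those which are heavy or lose at least half their degree had volume at most $3b^*$. So, in the remaining graph, the non-heavy vertices of degree at least $d:=\max\{2,\delta/(80\theta)\}$ have volume at least $\delta\theta m/10$.

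Apply Corollary \ref{cor:scan}(b) with $z=d^*/4$. Except with probability $e^{-c\sqrt\Lambda}$, the vertex $v$ has at least $c\sqrt\Lambda$ neighbours whose degree in $G'$ is at least $d-1\ge c/\theta$. This event is determined by the edges meeting $H$. Lemma \ref{lem:set}, applied to these neighbours in $G'$, and a union bound over $H$ finish the proof.
\end{proof}

\subsection{Lower-bounding the diameter}

\begin{prop}\label{prop:lower}
For every supercritical sequence, whp $\diam(G)\ge D/h-\log m$.
\end{prop}
\begin{proof}
Passing to subsequences, we may assume that $D/\log m\to\infty$, and that $\theta\to0$ or $\theta=\Omega(1)$. By Lemma \ref{lem:par}(d), $\gamma\to0$, so $\cD$ is tame. It suffices to prove that $\diam(G)\ge cD/h$ whp for all sufficiently slowly growing $h$.

\smallskip\noindent\textbf{Case 1:} $\theta\to0$.
By Lemmas \ref{lem:par}(a) and \ref{lem:surv}, whp the large component has mass at most $h\Lambda$. Explore from $v$, continuing past $T$ while $w(S_t)\le h\Lambda$. Then $d(S_t)\le2h\theta m\le m/8$ and $\nu(S_t)\le h\Lambda$. Also $\sigma_u\le C\psi$ for all $u$, since $\Delta\le Q$. For $2\theta\le s\le1$, Lemma \ref{lem:step} and \eqref{eq:X} give
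\[
\EE[e^{-s(X_{t+1}-X_t)}\mid\cF_t]\le1+g(s)/2+Ch\gamma s\le e^{C'hg(s)} .
\]
Extend $g$ to $(0,2\theta]$ by $g(s)=sg(2\theta)/2\theta\le2\gamma s$. By Jensen's inequality the final bound still holds there. Level $i$ takes at most $Z_i$ steps, so
\[
\EE[e^{-sZ_{i+1}};\ w(S_{t_{i+1}})\le h\Lambda\mid\cF_{t_i}]\le e^{-(s-C'hg(s))Z_i}.
\]
Iterate this, starting from $s=1$. For each power of two $s\in[\theta/(2\sqrt\Lambda),1]$, we can spend $\lfloor s/(2C'hg(s))\rfloor$ levels lowering the parameter from $s$ to $s/2$. As $s/g(s)\ge\int_s^{2s}dx/g(x)$, the total number of levels is $N\ge cD/h-C\log m\ge c'D/h$. Thus
\[
\PP(Z_{i+N}=0,\ w(\cC_v)\le h\Lambda\mid\cF_{t_i})\le e^{-\theta Z_i/(4\sqrt\Lambda)} .
\]

A good vertex of the large component has $X_T\ge cQ$, since $X_T\ge b/2$ or $W_T\ge\delta\Lambda/4$. If $t_i\le T\le t_{i+1}$, then $X_T\le2Z_i+Z_{i+1}$. So such a vertex has a level of width at least $cQ/3$. By Lemma \ref{lem:surv}, a given $v$ has a level this wide with probability at most $C\pi_v$. Apply the last display at the first such level. The vertices $v$ which have such a level, satisfy $w(\cC_v)\le h\Lambda$, and have no vertex at distance $N$ have expected volume at most $C\theta me^{-c\sqrt\Lambda}=o(b)$. Whp the good vertices of the large component have volume at least $b/2$. So whp $\diam(G)\ge N$.

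\smallskip\noindent\textbf{Case 2:} $\theta=\Omega(1)$.
Now $m/M\to\infty$ and $D=O(\frac mM\log M)$. The large component has $\Omega(m)$ edges, and we are done if it is a cycle. Otherwise consider the $M/2$ paths, possibly closed, whose ends have degree other than two and whose internal vertices have degree two. Let $p$ of them have at least two internal vertices.

As in \cite[Section 2.3]{ARY}, we may redistribute the internal vertices among these $p$ paths, leaving at least two on each. So, conditionally on everything else, their numbers of further internal vertices form a uniform weak composition of some $N=\Omega(m)$. The largest part is at least $N/p$, which suffices if $p\le M/\log M$. Otherwise $p\to\infty$ and $N/p\to\infty$. A uniform composition is multinomial with probabilities given by uniform spacings, and the largest of $p$ such spacings is whp $(1+o(1))(\log p)/p$ \cite{Hol}. So whp some path has length $\Omega(\frac mM\log M)$, and its midpoint is at distance $\Omega(D)$ from its ends.
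\end{proof}

\section{Degree Sequences with a Center}\label{sec:center}

We now assume that $\gamma>\delta$ and $d(H)\ge b^*$. Thus $\psi=\Theta(\theta)$, $\Lambda=\Theta(\theta^2m)$ and $D=\Theta(\log m)$. A \emph{top segment} is a set of the form $\{i,\dots,n\}$. Let $H_0\subseteq H$ be the smallest top segment of volume at least $b^*$. Then $|H_0|\le b^*/d^*+1$, which is $O(\sqrt\Lambda)$ and at most $d^*/2$.

\begin{lem}\label{lem:center}
Whp $H_0\subseteq B_5(n)$.
\end{lem}
\begin{proof}
Let $b_1=b^*\Lambda^{-1/8}$. We first show that whp $d(B_1(v))\ge b_1$ for all $v\in H_0$. Only the set $H_1=\{v\in H_0:d_v<b_1\}$ needs attention.

Suppose that $d(H_1)\ge b^*\Lambda^{-1/16}$. When Lemma \ref{lem:scan} is applied to $v\in H_1$, each vertex of $H_0-v$ is a neighbour with conditional odds at least $\eta^2/4$. By Chernoff's bound for summands at most $b_1$, the claim fails for $v$ with probability at most $\exp(-c\Lambda^{1/16})$. Suppose instead that $d(H_1)<b^*\Lambda^{-1/16}$. Then $d(H_0-H_1)\ge b^*/2$. By Corollary \ref{cor:scan}(a), the expected number of $v\in H_1$ with no neighbour in $H_0-H_1$ is at most $|H_1|\cdot4m/(d^*b^*)=O(\Lambda^{-1/16})$.

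Now apply Lemma \ref{lem:link} with $b_0=0$ and $l=2$. The probability that $(v,n)$ is separated for some $v\in H_0$ is $O(\sqrt\Lambda\,m/b_1^2)=O(\Lambda^{-1/4})$.
\end{proof}

\subsection{Avoiding the center}
Write $\Gamma=\Gamma_{H_0}$. Concavity gives $\Gamma(z)\ge\frac{d(H_0)}\Delta\log(1+z\Delta/2m)$. Also $x\log(1+a/x)$ increases with $x$ for $a>0$. Hence
\begin{equation}\label{eq:Gamma}
\Gamma(z)\ge j\log(1+c\theta z/j)\qquad\text{for }1\le j\le\max\{1,b^*/\Delta\}.
\end{equation}

A \emph{round} consists of the steps with a given active vertex. Let $z_1,z_2,\dots$ be the lengths of the rounds. Between rounds, each revealed edge has a finished endpoint, so the unrevealed graph is uniform given its degrees. Let $A$ be a top segment. By Corollary \ref{cor:scan}(a),
\begin{equation}\label{eq:avoid}
\mathbf 1[A\text{ is undiscovered after }i\text{ rounds}]\,\exp\big(\Gamma_A(z_1)+\dots+\Gamma_A(z_i)\big)
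\end{equation}
is a supermartingale.

We will also start \eqref{eq:avoid} at the first time $\tau$ between rounds at which $d(S_\tau)\ge1/\psi$, allowing $\tau=0$. In the exploration from $v$, this time exists with probability at most $C\pi_v$, by Lemma \ref{lem:surv}. Moreover $\tau<1/\psi$, since the finished vertices were all discovered before the last round began.

\begin{lem}\label{lem:cdiam}
Whp $\diam(G)=O(D)$.
\end{lem}
\begin{proof}
By subadditivity and \eqref{eq:Gamma}, the rounds of a wide level contribute at least $\Gamma(\delta/2\theta)\ge c$ to $\sum\Gamma(z_i)$. So whp no exploration from a pair of vertices completes $r$ wide levels without discovering $H_0$, as $n^2e^{-cr}=o(1)$. By Lemma \ref{lem:wide}, whp every ball $B_{15r}(x)$ is a whole component, meets $H_0$, or has volume at least $b$.

Call $v$ \emph{evasive} if $d(B_i(v))\ge b$ and $B_{i+1}(v)\cap H_0=\emptyset$ for some $i$. This requires rounds after $\tau$ of total length at least $b/4$ which miss $H_0$. So it has probability at most $C\pi_ve^{-\Gamma(b/4)}\le C\pi_v/\Lambda$, and whp the evasive vertices have volume less than $b$. A ball $B_{15r}(x)$ of volume at least $b$ then contains a vertex $v$ which is not evasive, and $B_{30r+1}(v)$ meets $H_0$. Lemma \ref{lem:center} completes the proof.
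\end{proof}

Fix $s\ge2/\psi$ and a constant $q\ge1$. A component which avoids $H_0$ and has size at least $s$ is \emph{flat} if all its degrees are at most $s/2q$, and \emph{peaked} otherwise.

In a flat component, the rounds after $\tau$ have total length at least $s/2$. By concavity they contribute at least $q\Gamma(s/2q)$ to $\sum\Gamma(z_i)$. Summing over starting vertices with weight $d_v/2s$ gives
\begin{equation}\label{eq:flat}
\EE\,\#\{\text{flat components}\}\le C\Lambda e^{-q\Gamma(s/2q)} .
\end{equation}

Now let $A\supseteq H_0$ be a top segment, and let $v\notin A$ have degree above $s/2q$. Suppose that exactly $i$ vertices outside $A$ have larger labels than $v$. Applying \eqref{eq:avoid} to $\{v+1,\dots,n\}$ gives
\begin{equation}\label{eq:top}
\PP(v=\max\cC_v\text{ and }\cC_v\text{ has size at least }s)\le e^{-\Gamma_A(s)}(1+s^2/4qm)^{-i}.
\end{equation}
Summing over $i$, we obtain
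\begin{equation}\label{eq:peak}
\EE\,\#\{\text{peaked components avoiding }A\}\le e^{-\Gamma_A(s)}(1+4qm/s^2).
\end{equation}

\begin{lem}\label{lem:csize}
For $j$ as in \eqref{eq:Gamma}, whp every component avoiding $H_0$ has size at most $Cj\theta^{-1}(h\Lambda)^{1/(j+2)}$.
\end{lem}
\begin{proof}
Take $q=5$, $y=(h\Lambda)^{1/(j+2)}$ and $s=Cjy/\theta$, with $C$ so large that $s\ge2/\psi$ and $\Gamma(s/10)\ge j\log y$. With $A=H_0$, the bounds \eqref{eq:flat} and \eqref{eq:peak} total at most $C\Lambda y^{-5j}+y^{-j}(1+C\Lambda/y^2)=o(1)$.
\end{proof}

Taking $j=1$, whp every component avoiding $H_0$ has size at most $s_2:=\theta^{-1}\Lambda^{1/3}\log\Lambda$. Since $s_2=o(d^*)$, whp $\cC_n$ is the largest component and contains all of $H$.

\begin{lem}\label{lem:ccyc}
Whp no component avoiding $H_0$ has two cycles.
\end{lem}
\begin{proof}
Let $P_v(s)$ be the probability that $\cC_v$ has size at most $s$ and has two cycles. We first show that
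\begin{equation}\label{eq:two}
P_v(s)\le16s^4/m^2\qquad(s\le m/4).
\end{equation}
Choose edges $x_1y_1,x_2y_2$ outside a spanning tree of $\cC_v$, labelled so that $y_2\notin\{x_1,y_1\}$. Choose distinct edges $x_1'y_1',x_2'y_2'$ outside $\cC_v$, and replace these four edges by $x_ix_i'$ and $y_iy_i'$ for $i=1,2$. Given $x_1'y_1'$, simplicity forbids at most one value of $x_2'$. So there are at least $(2m-2s)(m-s-1)\ge m^2$ oriented choices. To undo the switching, explore from $v$ while skipping the four rewired halfedges of $\cC_v$. It suffices to know their positions in the order in which halfedges are opened, and there are at most $(2s)^4$ possibilities. This proves \eqref{eq:two}.

Let $s_1=\Lambda^{1/4}/\theta$. We claim that $P_v(s)\le Cs^3(s+1/\theta)\pi_v/m^2$ for $s\le2s_1$. If $\theta>\delta$, this follows from \eqref{eq:two}. Otherwise Lemma \ref{lem:step} applies. While $d(S_t)\le2s$, a second back step at a given time has conditional probability at most $2s/m$. By Lemma \ref{lem:surv}, a first one at a given time has probability at most $C(s+1/\theta)\pi_v/m$. Summing over the two times proves the claim. So the expected number of components with two cycles and size in $(s/2,s]$ is at most $C(1+\theta s)s^2/m$. The sum over powers of two $s\le2s_1$ is $O(\Lambda^{-1/4})$.

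Finally, apply \eqref{eq:flat} and \eqref{eq:top} with $s=s_1$, $q=5$ and $A=H_0$. Whp each component avoiding $H_0$ of size at least $s_1$ contains one of the $\lceil\Lambda^{3/5}\rceil$ highest labelled vertices outside $H_0$. Whp it also has size at most $s_2$. By \eqref{eq:two}, the probability that one of these components has two cycles is $O(\Lambda^{3/5-2/3}\log^4\Lambda)+o(1)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:R} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $c=\eta^3$. Proposition \ref{prop:nocenter} gives (a), (b) without its second term, and the upper bound in (c) for sequences without a center. These include all sequences with $Q\le c\theta m$. Lemmas \ref{lem:center}--\ref{lem:ccyc} handle sequences with a center. The lower bound in (c) is Proposition \ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R}]
By Lemma \ref{lem:R}, Theorem \ref{thm:main} applies and $\zeta\ge\theta\ge\eps/8$. We have $\gamma^{-1}=m/(\zeta M)$ and $Q\ge\theta^2M$. Since $(\log x)/x$ decreases for $x\ge e$, these facts and Lemma \ref{lem:par}(d) give
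\[
D=O\Big(\frac m{\eps M}\log(\eps^3M)\Big),\qquad \frac mQ\log\Lambda\le\frac{m\log(\theta^3M)}{\theta^2M}=O\Big(\frac m{\eps^2M}\log(\eps^3M)\Big).
\]
By Proposition \ref{prop:nocenter}, it remains only to bound $L_2$ when there is a center. Then $\delta\theta m<Q\le4\eps M\le32\theta M$. So $M=\Theta(m)$, $\theta=\Theta(\eps)$ and $\Lambda=\Theta(\eps^2M)$. If $\Delta=O(\eps m/\log(\eps^2M))$, then $j=\Theta(\log\Lambda)$ in Theorem \ref{thm:main}(b), and its second term is absorbed by its first.

Now fix $k$ and $\rho$, on which constants may depend. Let $y=h\Lambda^{1/(k+2)}$, $s=y/\theta$ and $q=k+3$. We must rule out components of size at least $s$ which avoid $H$. By \eqref{eq:flat} and \eqref{eq:Gamma} with $j=1$, whp none is flat. Let $A=\{i_\cD,\dots,n-k+1\}$. By the hypothesis and Lemma \ref{lem:R}, $d(A)\ge\rho R\ge c\theta m$, and all degrees in $A$ are at least $d:=d_{i_\cD}\ge\max\{3,c/\theta\}$.

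\smallskip\noindent\textbf{Case 1:} $V:=d(A\cap H)\ge d(A)/2$.
We claim that $\Gamma_H(s)\ge k\log(1+sV/2mk)$. If $d_{n-k+1}\ge V/k$, the $k$ highest vertices already give this much. Otherwise all degrees in $A\cap H$ are at most $V/k$, and the claim follows by concavity. So by \eqref{eq:peak}, the expected number of peaked components avoiding $H$ is $O(y^{-k}(1+\Lambda/y^2))=o(1)$.

\smallskip\noindent\textbf{Case 2:} $d(A-H)\ge d(A)/2$.
At most $\Lambda$ vertices $v$ have degree above $s/2q$, since each contributes at least $1/\theta$ to $Q$. Fix one, and apply Corollary \ref{cor:scan}(b) to $A-H-v$ with $z=s/4q\le m/d^*$. Except with probability $e^{-cy}$, the vertex $v$ has at least $cy$ neighbours of degree at least $d$.

If $\cC_v$ has at most one cycle, its exploration has at most one back step. The round of each of these neighbours then has length at least $d-2\ge c/\theta$, so $\sum\Gamma(z_i)\ge cy$. By \eqref{eq:avoid}, the probability that this happens while $\cC_v$ avoids $H_0$ is at most $e^{-cy}$. Since $\Lambda e^{-cy}=o(1)$, Lemma \ref{lem:ccyc} shows that whp there is no peaked component.
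\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} L. Addario-Berry and G. Crudele, Universal diameter bounds for random graphs with given degrees, arXiv:2507.10759.
\bibitem{ARY} L. Addario-Berry, B. Reed and C. Yap, Diameters and mixing times for giant components of random graphs with given degrees, arXiv:2605.16511.
\bibitem{Ber} A. Berger, The connection between the number of realizations for degree sequences and majorization, arXiv:1212.5443.
\bibitem{DKLP} J. Ding, J. H. Kim, E. Lubetzky and Y. Peres, Diameters in supercritical random graphs via first passage percolation, \emph{Combin. Probab. Comput.} 19 (2010), 729--751.
\bibitem{HM} H. Hatami and M. Molloy, The scaling window for a random graph with a given degree sequence, \emph{Random Structures Algorithms} 41 (2012), 99--123.
\bibitem{HJL} R. van der Hofstad, S. Janson and M. Luczak, Component structure of the configuration model: barely supercritical case, \emph{Random Structures Algorithms} 55 (2019), 3--55.
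\bibitem{Hol} L. Holst, On the lengths of the pieces of a stick broken at random, \emph{J. Appl. Probab.} 17 (1980), 623--634.
\bibitem{JKLP} S. Janson, D. E. Knuth, T. {\L}uczak and B. Pittel, The birth of the giant component, \emph{Random Structures Algorithms} 4 (1993), 233--358.
\bibitem{JPRR} F. Joos, G. Perarnau, D. Rautenbach and B. Reed, How to determine if a random graph with a fixed degree sequence has a giant component, \emph{Probab. Theory Related Fields} 170 (2018), 263--310.
\bibitem{Luc} T. {\L}uczak, Component behavior near the critical point of the random graph process, \emph{Random Structures Algorithms} 1 (1990), 287--310.
\bibitem{MR} M. Molloy and B. Reed, A critical point for random graphs with a given degree sequence, \emph{Random Structures Algorithms} 6 (1995), 161--179.
\bibitem{Rio} O. Riordan, The phase transition in the configuration model, \emph{Combin. Probab. Comput.} 21 (2012), 265--299.
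\bibitem{RW} O. Riordan and N. Wormald, The diameter of sparse random graphs, \emph{Combin. Probab. Comput.} 19 (2010), 835--926.
\end{thebibliography}
\end{document}
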